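# A mapping cone proof of the index theorem for curved BGG sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffeng proved that the equivariant $K$-homology class of a curved Bernstein–Gelfand–Gelfand sequence is the Euler class, or in the complex case the Dolbeault class, capped with the tractor bundle. We give a direct proof. After a sub-Riemannian rescaling by $t$, the mapping cone of the inclusion of Heisenberg–Sobolev forms into $L^2$ forms is uniformly exact and commutes with functions up to $O(t)$. The cone therefore provides a Kasparov homotopy to zero. The proof uses no groupoid $C^*$-algebra, no Connes–Thom isomorphism and no other index theorem.

## 1. Introduction

Let $X$ be a compact regular parabolic geometry, $G$ a compact group acting by automorphisms, and $E$ a tractor bundle with connection $\nabla$. The curved BGG sequence of Čap, Slovák and Souček [CSS] is in general not elliptic. Dave and Haller [DH1] showed that it is a graded Rockland sequence, and it therefore has a class in $K_0^G(X)=KK^G(C(X),\mathbb C)$ [GK, Go]. Goffeng solved its index problem [Go, Theorem 3]:

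$$
[\mathsf{BGG}(\nabla)]=\begin{cases}\mathrm{Euler}(X)\cap[E]&\text{in the real case,}\\ [X]\cap[E]&\text{in the complex case.}\end{cases}\tag{1}
$$

Here $\mathrm{Euler}(X)$ and $[X]$ are the classes of $d+d^*$ and $\bar\partial+\bar\partial^*$.

**Previous work.** The only proof of (1) known to me is the one in [Go, §7]. It has four parts.

1. A $K$-theory of Fredholm sequences of Hilbert $C^*$-modules is used to define a symbol class in $K_0^G(C^*(T_HX))$.
2. The parabolic tangent groupoid relates this symbol class to the operator.
3. A Fredholm sequence over a second deformation groupoid identifies the symbol class under Nistor's Connes–Thom isomorphism [Ni].
4. An equivariant form of the general index theorem for Carnot manifolds [BvE, GK, Mo] gives the result.

Kasparov [Ka2] has a $KK$-theoretic approach to the general index theorem. Gorokhovsky and van Erp [GvE1, GvE2] have recently proved equivariant results on contact manifolds. These approaches also pass through the $K$-theory of noncommutative symbols.

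**What is new.** We replace all four parts by one estimate (Proposition 5) and one explicit homotopy (Proposition 6). These treat the untwisted de Rham and Dolbeault complexes together. The tractor bundle, its curvature and the BGG compression are then handled by triangular matrices.

From the Heisenberg calculus we use only the basic facts (H1)–(H3) below, which already enter the definition of the left side of (1). No lemma of [Go] is used. The proof gives the full equivariant identity, real and complex, and works on any closed Carnot manifold. The separate results of [Go] on noncompact groups are not discussed.

**Sources of ideas.** The rescaling is the sub-Riemannian limit studied by Rumin [Ru1], who also uses spectral cut-offs of the de Rham complex [Ru2]. The use of asymptotically commuting families in $K$-homology is familiar from localization algebras [Yu, DWW]. The decomposition in §5.2 is due to Rumin and Dave–Haller [Ru2, DH1].

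## 2. Definitions and statement

### 2.1. Weights

Let $X$ be a closed Carnot manifold. Thus $T^{-1}X\subset\dots\subset T^{-r}X=TX$ are subbundles with $[T^{-i}X,T^{-j}X]\subset T^{-i-j}X$. A compact group $G$ acts smoothly and preserves the filtration. In the *complex case*, the manifold, the subbundles and the action are holomorphic. All metrics, splittings and connections are taken $G$-invariant.

Split the filtration orthogonally as $TX=\mathfrak t_1\oplus\dots\oplus\mathfrak t_r$. In the complex case use a complex splitting and a Hermitian metric. Covectors in $\mathfrak t_j^*$ have *weight* $j$.

A bundle $V$ with a finite decreasing filtration $(V^\nu)_{\nu\in\mathbb Z}$ is likewise split orthogonally, so that $V^\nu=\bigoplus_{\mu\ge\nu}V_\mu$. The operator $w$ acts on $V_\nu$ as the weight $\nu$. Weights add in tensor products. For an operator $T$, we write $T_{(j)}$ for the part that raises weight by $j$.

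In the real case, let $\Omega=\wedge^\bullet T^*_{\mathbb C}X$ and let $d$ be the exterior derivative. In the complex case, let $\Omega=\wedge^{0,\bullet}T^*X$ and **let $d$ denote $\bar\partial$**. In both cases $\mathfrak e\in K_0^G(X)$ denotes the class of the elliptic operator $d+d^*$.

An *adapted frame* is a local orthonormal frame with $X_i\in\mathfrak t_{w_i}$. In the complex case it consists of pairs $X_i,JX_i$. In the induced trivialization of $\Omega$,

$$
d=\sum_i\varepsilon_iX_i+c.\tag{2}
$$

Here $\varepsilon_i$ is exterior multiplication by the dual covector, or by its $(0,1)$ part, and raises weight by $w_i$. The bracket condition implies that the bundle map $c$ does not lower weight.

### 2.2. Quoted facts

Let $\Psi^s$, $s\in\mathbb R$, denote the Heisenberg pseudodifferential operators of order $s$.

**(H1)** [vEY; DH1, §3]. The calculus is closed under products and adjoints, and orders add. It contains the differential operators, with sections of $\mathfrak t_j$ having order $j$. For $f\in C^\infty(X)$ we have $[\Psi^s,f]\subset\Psi^{s-1}$. Operators of order $0$ are bounded on $L^2$, and those of negative order are compact.

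**(H2)** [DH1, §3 and Theorem A]. Principal symbols act on the smooth vectors of each nontrivial irreducible unitary representation $\pi$ of each osculating group, compatibly with products and adjoints. An operator in $\Psi^s$ is *Rockland* if all these represented symbols are injective. It then has a left inverse in $\Psi^{-s}$ modulo smoothing operators.

**(H3)** [DH2, Lemma 1 and Theorem 2]. A strictly positive Rockland differential operator $\mathfrak D$ of order $2m>0$ is essentially self-adjoint with compact resolvent. The operator $\Lambda=\mathfrak D^{1/2m}$ satisfies $\Lambda^s\in\Psi^s$ for all $s$.

We call such a $\Lambda$ an *order reduction* if it is invariant and preserves degree and weight. For example, take $m=r!$ and $\mathfrak D=1+\sum_j(\nabla_j^*\nabla_j)^{m/j}$, where $\nabla_j$ is the restriction to $\mathfrak t_j$ of a connection preserving degree and weight.

We also use the elementary properties of Kasparov cycles [Ka1, HR]. Homotopic cycles have the same class, degenerate cycles have class zero, and reversing the grading negates the class. If $E$ is the image of an invariant projection $e$ in a trivial bundle $X\times U$, with $U$ a finite-dimensional unitary representation, then

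$$
[F]\cap[E]=[e(F\otimes1)e].\tag{3}
$$

Every equivariant bundle is such an image [Se].

### 2.3. The class of a sequence

Let $V$ be a Hermitian $G$-bundle graded by degree and weight. Let $\mathcal A$ be the $C^*$-algebra of invariant operators on $L^2(V)$ that commute with $C(X)$ modulo compact operators. We write $\equiv$ for equality modulo compact operators.

An odd Fredholm operator $F\in\mathcal A$ has a class $[F]\in K_0^G(X)$. It is represented by $S+S^*$, where $S$ is the phase of $F:L^2(V^{\rm ev})\to L^2(V^{\rm odd})$. For self-adjoint $F$ this cycle is $\operatorname{sgn}F$.

A *Fredholm complex* is an operator $a\in\mathcal A$ of degree one such that $a^2\equiv0$ and $a+a^*$ is Fredholm. We put $[a]=[a+a^*]$.

An operator $T$ has *graded order zero* if $T_{(j)}\in\Psi^j$ for all $j$. Given $s\in\mathbb R$ and an order reduction, we then set

$$
\widehat T=\Lambda^{s-w}\,T\,\Lambda^{w-s}\in\Psi^0 .
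$$

This is $T$ acting on the filtered Sobolev space $\Lambda^{w-s}L^2(V)$, transported to $L^2(V)$. If $T$ is invariant, then $\widehat T\in\mathcal A$. If $T$ is a bundle map that strictly raises weight, then $\widehat T$ is compact.

The class of a sequence $T$ is $[\widehat T]$. Goffeng [Go, §6.1] uses $[\widehat T+b]$ for a splitting $b$, with the Sobolev scale given, as here, by powers of a positive operator [Go, §4.3]. Lemma 2(b) shows that the two classes agree.

### 2.4. BGG sequences

Let $E$ be a filtered $G$-bundle with a connection $\nabla$. Let $d^\nabla$ be the twist of $d$ on $\Omega\otimes E$, formed with $\nabla^{0,1}$ in the complex case. We assume the following.

**(B1)** The operator $d^\nabla$ does not lower weight, and the curvature $(d^\nabla)^2$ strictly raises it.

**(B2)** We are given an invariant bundle map $\delta$ of degree $-1$ on $\Omega\otimes E$ that does not lower weight. For $\Box=d^\nabla\delta+\delta d^\nabla$, the generalized kernel of the bundle map $\Box_{(0)}$ has locally constant rank.

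Condition (B1) follows from the standing assumption of [Go, §7], and (B2) says that the BGG bundles exist. Both hold for the tractor connection and the Kostant codifferential of a regular parabolic geometry, restricted to $(0,\bullet)$-forms in the complex case. There $\Box_{(0)}$ is conjugate in every fibre to one fixed linear map.

The operator $\Box-\Box_{(0)}$ strictly raises weight. So for $z$ on a small circle around $0$, a finite Neumann series shows that $(z-\Box)^{-1}$ is a differential operator of graded order zero. Put

$$
P=\frac1{2\pi i}\oint(z-\Box)^{-1}dz,\qquad P_0=P_{(0)},\qquad L=PP_0+(1-P)(1-P_0).
$$

Then $P_0$ is the bundle projection onto the generalized kernel of $\Box_{(0)}$, and $PL=LP_0$. The operator $L-1$ strictly raises weight, so $L$ is invertible. As in [DH1] and [Go, §§5.2–5.3], the *BGG sequence* is

$$
\mathcal B=P_0L^{-1}d^\nabla L\quad\text{on sections of }\operatorname{im}P_0 .
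$$

**Theorem.** *Assume (B1) and (B2). For every $s$, and all choices of metrics, splittings and order reduction, $\widehat{\mathcal B}$ is a Fredholm complex and*

$$
[\widehat{\mathcal B}]=\mathfrak e\cap[E]\quad\text{in }K_0^G(X).
$$

This contains both cases of (1).

## 3. Formal rules

**Lemma 1.** *Let $\partial$ be a closed, densely defined Hilbert space operator with $\operatorname{im}\partial\subset\ker\partial$. Suppose that every $z\in\ker\partial$ equals $\partial y$ for some $y$ with $\|y\|\le C\|z\|$. Then $\|z\|\le C\|(\partial+\partial^*)z\|$ for all $z\in\operatorname{dom}\partial\cap\operatorname{dom}\partial^*$.*

*Proof.* Write $z=z_1+z_2$ with $z_1=\partial y\in\ker\partial$ and $z_2\perp\ker\partial$. Then $\|z_1\|^2=\langle y,\partial^*z\rangle\le C\|z_1\|\|\partial^*z\|$. Since $z_2$ is the shortest preimage of $\partial z$, we have $\|z_2\|\le C\|\partial z\|$. Finally, $\partial z\perp\partial^*z$. ∎

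It follows that an operator $a\in\mathcal A$ of degree one with $a^2\equiv0$ is a Fredholm complex if and only if $ab+ba\equiv1$ for some bounded $b$. For "if", apply Lemma 1 in a faithful representation of the Calkin algebra. For "only if", take $b=a^*(a+a^*)^{-2}$ in that algebra. In particular, conjugation by an invertible element of $\mathcal A$ of degree zero preserves Fredholm complexes.

We also need a continuity statement. For $T\in\Psi^0$ and order reductions $\Lambda,\Lambda'$,

$$
\theta\longmapsto\Lambda'^{\,\theta}\,T\Lambda^{-\theta}\quad\text{is norm continuous.}\tag{4}
$$

Indeed, the operator is bounded for each real $\theta$, and imaginary powers are unitary. Apply the three lines theorem to matrix coefficients between finite sums of eigenvectors. It shows that the family is locally bounded on $\mathbb C$, and hence norm holomorphic.

**Lemma 2.**

(a) *The class of a Fredholm complex is additive. It is unchanged by compact perturbations and along norm continuous paths of Fredholm complexes.*

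(b) *If $a$ is a Fredholm complex, $b\in\mathcal A$ has degree $-1$, and $ab+ba\equiv1$, then $[a+b]=[a]$.*

(c) *Let $a\in\mathcal A$ have degree one and satisfy $a^2\equiv0$. Suppose that $a$ is triangular for an orthogonal decomposition of $V$ into graded $G$-subbundles, and that its diagonal part $a_0$ is a Fredholm complex. Then $a$ is a Fredholm complex and $[a]=[a_0]$.*

(d) *Changing the order reduction, metric or splitting affects neither whether $\widehat T$ is a Fredholm complex nor its class. If $\widehat T$ is a Fredholm complex for all $s$, its class is independent of $s$.*

*Proof.* (a) This is additivity and invariance under operator homotopy.

(b) Put $b_\tau=(1-\tau)b+\tau a^*$ for $0\le\tau\le1$. Then

$$
(a+b_\tau)^2\equiv(1-\tau)+\tau(aa^*+a^*a)+b_\tau^2 .
$$

The sum of the first two terms preserves degree and is invertible modulo compact operators. The last term lowers degree. Hence $a+b_\tau$ is Fredholm for every $\tau$.

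(c) Write $a=\sum_{j\ge0}a_j$, where $a_j$ lies on the $j$-th diagonal. For $\tau>0$ the operator $\sum\tau^ja_j$ is conjugate to $a$ by a diagonal matrix of powers of $\tau$. It tends to $a_0$ as $\tau\to0$. It is therefore a Fredholm complex for small $\tau$, and so for all $\tau\in[0,1]$. Apply (a).

(d) To pass from $\Lambda$ to $\Lambda'$, conjugate by

$$
U_\theta=\Lambda'^{\,\theta(s-w)}\Lambda^{-\theta(s-w)}\in\mathcal A,\qquad0\le\theta\le1.\tag{5}
$$

To change $s$, use the path $\Lambda^\theta\widehat T\Lambda^{-\theta}$. Both paths are continuous by (4). A change of metric amounts, up to unitary equivalence, to conjugating $T$ by a positive bundle map, which is linearly homotopic to $1$. A change of splitting conjugates $T$ by a bundle map $1+\eta$ with $\widehat\eta$ compact. ∎

## 4. The untwisted complex

In this section we prove that $[\widehat d\,]=\mathfrak e$.

### 4.1. A parametrix

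The real case of the next lemma is due to Rumin and Dave–Haller [Ru2, DH1]. We include a proof that also covers $\bar\partial$.

**Lemma 3.** *There are an operator $h$ of graded order zero and a smoothing operator $R$ such that $dh+hd=1-R$. Hence $\widehat d$ is a Fredholm complex for every $s$.*

*Proof.* Let $\mathfrak n=\bigoplus\mathfrak n_j$ be an osculating algebra and let $\pi$ be as in (H2). Put $\mathfrak l=\mathfrak n\otimes\mathbb C$ in the real case and $\mathfrak l=\mathfrak n^{0,1}$ in the complex case. The formula for $d$ in an adapted frame shows that its represented graded symbol $\sigma$ is the Chevalley–Eilenberg differential of $\mathfrak l$, with coefficients in the smooth vectors of $\pi$.

Take the largest $j$ with $\pi(\mathfrak n_j)\ne0$. By Schur's lemma, $\mathfrak n_j$ acts by imaginary scalars. Choose $Y\in\mathfrak n_j$ with $\pi(Y)\neq0$. Put $\zeta=Y$ in the real case and $\zeta=Y+iJY$ in the complex case. Then $\zeta\in\mathfrak l$, and $\pi(\zeta)$ is a nonzero scalar. Cartan's formula gives

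$$
\sigma\iota_\zeta+\iota_\zeta\sigma=\pi(\zeta)+\operatorname{ad}^*_\zeta .
$$

The right side is invertible because $\operatorname{ad}^*_\zeta$ is nilpotent. So $\sigma$ is exact.

The represented symbol of $a=\widehat d$ is conjugate to $\sigma$. Hence the self-adjoint operator $\Delta=aa^*+a^*a$ is Rockland. By (H2) and taking adjoints, it has a two-sided parametrix $Q\in\Psi^0$. Since $a$ commutes with $\Delta$, it commutes with $Q$ modulo smoothing operators. Define $h$ by $\widehat h=a^*Q$. ∎

### 4.2. Rescaling

By Lemma 2(d), we may fix $s$ to be a multiple of $2m$ that exceeds all weights of $\Omega$. Then $\Lambda^s$ is a differential operator, and $0\le w<s$.

For $0<t\le1$, put

$$
d_t=t^wd\,t^{-w}=\sum_{j\ge0}t^jd_{(j)},\qquad h_t=t^wh\,t^{-w},\qquad R_t=t^wR\,t^{-w},\qquad D_t=d_t+d_t^* .
$$

The norm $\|\cdot\|$ is the fixed $L^2$ norm. Constants implicit in $\lesssim$ are independent of $t$.

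**Lemma 4.** *The operator $D_t$ is elliptic. Its spectral projection $\Pi_t$ for $[-1,1]$ satisfies $\|(t\Lambda)^s\Pi_t\|\lesssim1$.*

*Proof.* This is the usual elliptic estimate, written in the vector fields $Y_i=t^{w_i}X_i$. Let $\mathcal U_k$ consist of the families that are locally sums of terms $\varphi\,Y_{i_1}\cdots Y_{i_l}$ with $l\le k$, where the matrix $\varphi$ is smooth in $x$ and polynomial in $t$. Then $(t\Lambda)^s\in\mathcal U_s$ and $Y_i+Y_i^*\in\mathcal U_0$. The bracket condition gives $[Y_i,Y_j]\in\mathcal U_1$.

By (2), $D_t=\sum\gamma_iY_i$ modulo $\mathcal U_0$, where $\gamma_i=\varepsilon_i-\varepsilon_i^*$. The constant matrices $\gamma_i$ anticommute and have square $-\kappa$ for a constant $\kappa>0$. Thus $D_t$ is elliptic, and $D_t^2=\kappa\sum Y_i^*Y_i$ modulo $\mathcal U_1$. Pairing with $u$ and absorbing the first order terms gives

$$
\|Y_iu\|\lesssim\|D_tu\|+\|u\|\tag{6}
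$$

for $u$ supported in a fixed compact subset of the domain of the frame.

We claim that $\|Tu\|\lesssim\sum_{l\le k}\|D_t^lu\|$ for $T\in\mathcal U_k$. This is clear for $k=0$. For the induction step, a partition of unity reduces us to $T=Y_iT'$, where $T'=\chi Y_{i_2}\cdots Y_{i_k}$ and $\chi$ is a scalar cutoff. By (6),

$$
\|Tu\|\lesssim\|T'D_tu\|+\|[D_t,T']u\|+\|T'u\| .
$$

Both $T'$ and $[D_t,T']$ lie in $\mathcal U_{k-1}$, so the claim follows. Apply it to $T=(t\Lambda)^s$ and $u\in\operatorname{im}\Pi_t$. ∎

### 4.3. The main estimate

Give the Sobolev space $W=\Lambda^{w-s}L^2(\Omega)\subset L^2(\Omega)$ the $t$-dependent norm

$$
|u|=\|M_tu\|,\qquad M_t=(1+t\Lambda)^{s-w}.
$$

We also use the homogeneous norms $\langle u\rangle_k=\|(t\Lambda)^{k-w}u\|$ for $k=0$ and $k=s$. Since $0\le w<s$, the spectral theorem gives, uniformly in $t$,

$$
|u|\asymp\|u\|+\langle u\rangle_s,\qquad\|u\|\le\langle u\rangle_0+\langle u\rangle_s .\tag{7}
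$$

The powers of $t$ cancel in $(t\Lambda)^{k-w}d_t(t\Lambda)^{w-k}$, and likewise for $h_t$. Also $(t\Lambda)^{s-w}R_t(t\Lambda)^w=t^s\Lambda^{s-w}R\Lambda^w$. Therefore

$$
\langle d_tu\rangle_k+\langle h_tu\rangle_k\lesssim\langle u\rangle_k,\qquad\langle R_tu\rangle_s\lesssim\langle u\rangle_0 .\tag{8}
$$

If $u$ has weight $\nu$, then $\|t^jd_{(j)}u\|\lesssim\|(t\Lambda)^ju\|$, and only terms with $j\le s-\nu$ occur. With (7) and (8), this gives

$$
|d_tu|\lesssim|u| .\tag{9}
$$

From now on $d_t$ acts in the sense of distributions.

**Proposition 5.** *If $v\in L^2$ and $d_tv\in W$, then $v=u'+d_tv'$ for some $u'\in W$ and $v'\in L^2$ with*

$$
|u'|+\|v'\|\lesssim N:=\|v\|+|d_tv| .
$$

*Proof.* Let $p$ be the spectral projection of $t\Lambda$ for $[0,1]$, and let $q=1-p$. The spectral theorem gives

$$
|pu|\lesssim\|u\|,\qquad\langle pu\rangle_s\le\langle u\rangle_0,\qquad\langle qu\rangle_0\le\|u\| .\tag{10}
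$$

Put $y=qv$. By (9) and (10), we have $|pv|+\langle y\rangle_0+\langle d_ty\rangle_s\lesssim N$. Using Lemma 3, define

$$
z\;=\;y-d_tq\,h_ty\;=\;h_td_ty+d_tp\,h_ty+R_ty .
$$

By (8), the first expression gives $\langle z\rangle_0\lesssim N$. By (8) and (10), the second gives $\langle z\rangle_s\lesssim N$. Hence $|z|\lesssim N$ by (7).

The form $\omega=y-z=d_tq\,h_ty$ is closed and satisfies $\|\omega\|\lesssim N$. Ordinary Hodge theory gives

$$
\omega=\Pi_t\omega+d_tv',\qquad v'=d_t^*D_t^{-2}(1-\Pi_t)\omega,\qquad\|v'\|\le\|\omega\| .
$$

Lemma 4 gives $|\Pi_t\omega|\lesssim\|\omega\|$. Take $u'=pv+z+\Pi_t\omega$. ∎

### 4.4. The homotopy

**Proposition 6.** $[\widehat d\,]=\mathfrak e$.

*Proof.* Put $a=\widehat d$ and $a_t=M_td_tM_t^{-1}$. The operators $a_t$ are uniformly bounded by (9). Moreover $a_t=K_taK_t^{-1}$, where $K_t=(1+(t\Lambda)^{-1})^{s-w}\equiv1$. So $a_t\equiv a$, and $a_t$ is norm continuous on $(0,1]$.

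Identify $W$ with $L^2$ by $M_t$. The mapping cone of the inclusion $W\subset L^2$ becomes

$$
\partial_t=\begin{pmatrix}-a_t&0\\ M_t^{-1}&d_t\end{pmatrix}\quad\text{on }\mathcal H=L^2(\Omega)\oplus L^2(\Omega).
$$

Here the first summand has the opposite grading, and $d_t$ has its maximal domain. The operator $Z_t=\partial_t+\partial_t^*$ is odd and invariant. It is a bounded self-adjoint perturbation of $0\oplus D_t$, so it is self-adjoint on $L^2\oplus H^1$, where $H^1$ is the ordinary Sobolev space.

*Step 1: $\|Z_t^{-1}\|\lesssim1$.* For $u\in W$ we have

$$
\partial_t(M_tu,v)=(-M_td_tu,\;u+d_tv).
$$

If this vanishes, then $d_tv=-u\in W$. Proposition 5 gives $u',v'$ with $\partial_t(M_tu',v')=(M_tu,v)$, and with a uniform bound. Apply Lemma 1.

*Step 2: $\|[Z_t,f]\|\lesssim t$ for $f\in C^\infty(X)$.* Put $\Lambda_t=1+t\Lambda$. For $k\ge0$ we have $\|\Lambda_t^ku\|\asymp\|u\|+t^k\|\Lambda^ku\|$. Hence

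$$
\|\Lambda_t^kT\Lambda_t^{-k}\|\lesssim1\qquad(T\in\Psi^0).\tag{11}
$$

For an integer $k\geq1$,

$$
\Lambda_t^kf\Lambda_t^{-k}-f=t\sum_{l=0}^{k-1}\Lambda_t^l[\Lambda,f]\Lambda_t^{-l-1}.
$$

Since $[\Lambda,f]\in\Psi^0$, the operator $f_t=M_tfM_t^{-1}$ satisfies $\|f_t-f\|\lesssim t$. The three entries of $\partial_t$ satisfy

$$
[d_t,f]=\sum_{j\ge1}t^j[d_{(j)},f],\qquad[M_t^{-1},f]=M_t^{-1}(f-f_t),\qquad[a_t,f_t]=M_t[d_t,f]M_t^{-1}.
$$

Each $[d_{(j)},f]$ is a fixed bundle map that raises weight. So all three expressions are $O(t)$, the last by (11). Since $a_t$ is uniformly bounded, $[a_t,f]$ is also $O(t)$. Taking adjoints handles $\partial_t^*$.

*Step 3: the bounded family.* Put $F_t=\operatorname{sgn}Z_t$. Let $A,B$ be invertible self-adjoint operators with a common domain. Let $T$ be a bounded operator preserving this domain, with $AT-TB$ bounded. The formula $\operatorname{sgn}x=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}(x+i\mu)^{-1}d\mu$ gives

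$$
(\operatorname{sgn}A)T-T\operatorname{sgn}B=-\frac1\pi\int_{\mathbb R}(A+i\mu)^{-1}(AT-TB)(B+i\mu)^{-1}\,d\mu .\tag{12}
$$

The integral converges in norm. We use this identity twice.

First take $A=B=Z_t$ and $T=f$. Steps 1 and 2 give $\|[F_t,f]\|\lesssim t$. The family $Z_t:L^2\oplus H^1\to\mathcal H$ is norm continuous, and hence so are its resolvents. The family $[Z_t,f]$ is norm continuous on $\mathcal H$. So $[F_t,f]$ is norm continuous by (12). The family $F_t$ is strongly continuous, because $F_t\xi=(Z_t^{-2})^{1/2}Z_t\xi$ on the common domain.

Next put $Z_t^0=-(a+a^*)\oplus D_t$. This operator is Fredholm. The difference $Z_t-Z_t^0$ is compact, because $M_t^{-1}$ and $a_t-a$ are compact. Apply (12) with $A=Z_t$ and $T=1$, taking for $B$ the sum of $Z_t^0$ and its kernel projection. We obtain

$$
F_t\equiv-\operatorname{sgn}(a+a^*)\oplus\operatorname{sgn}D_t .\tag{13}
$$

In particular, $[F_t,f]$ is compact.

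*Conclusion.* The $F_t$ form a strongly continuous family of invariant odd self-adjoint unitaries. For smooth $f$, and then by density for every $f\in C(X)$,

$$
\bigl(t\mapsto[F_t,f]\bigr)\in C_0\bigl((0,1],\mathcal K(\mathcal H)\bigr).
$$

Thus $(C_0((0,1],\mathcal H),F)$ is an equivariant Kasparov $(C(X),C[0,1])$-module, that is, a homotopy. Its fibre at $0$ is the zero module. Since $D_1=d+d^*$, equation (13) gives $0=[F_1]=-[a]+\mathfrak e$. ∎

## 5. Proof of the theorem

### 5.1. Twisting

We show that $\widehat{d^\nabla}$ is a Fredholm complex with class $\mathfrak e\cap[E]$.

Write a weight component $E_\nu$ as the image of a smooth invariant projection $e$ in $X\times U$. Give it the induced metric and the projected connection $\nabla^\nu$, so that $d^{\nabla^\nu}=e(d\otimes1)e$. Form $\widehat d$ with $s-\nu$ in place of $s$. By (3) and Proposition 6, the compression $e(\widehat d\otimes1)e$ is a Fredholm complex with class $\mathfrak e\cap[E_\nu]$.

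Now pass from $\Lambda\otimes1$ to an order reduction $\Lambda'$ on $\Omega\otimes U$ that commutes with $e$. By (H1), the operators $U_\theta$ of (5) commute with $e$ modulo compact operators. So $eU_\theta(\widehat d\otimes1)U_\theta^{-1}e$ is a path of Fredholm complexes, and it ends at $\widehat{d^{\nabla^\nu}}$. Summing over $\nu$, we find that the graded connection $\nabla^{\rm gr}=\bigoplus\nabla^\nu$ satisfies

$$
[\widehat{d^{\nabla^{\rm gr}}}]=\mathfrak e\cap[E].
$$

The difference $\alpha=d^\nabla-d^{\nabla^{\rm gr}}$ is a bundle map that does not lower total weight. Hence $\widehat\alpha\equiv\widehat{\alpha_{(0)}}$. Since $\alpha$ is multiplication by an $\operatorname{End}E$-valued one-form, it strictly raises the weight in $\Omega$. Therefore $\alpha_{(0)}$ strictly lowers the weight in $E$.

So, up to a compact operator, $\widehat{d^\nabla}$ is triangular for $\bigoplus_\nu\Omega\otimes E_\nu$, with diagonal part $\widehat{d^{\nabla^{\rm gr}}}$. Its square is compact by (B1). Lemma 2(c) shows that it is a Fredholm complex and that

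$$
[\widehat{d^\nabla}]=\mathfrak e\cap[E].\tag{14}
$$

### 5.2. BGG compression

By Lemma 2(d), we may assume that $\operatorname{im}P_0\perp\ker P_0$ and that $\Lambda$ preserves both bundles.

The commutator $[d^\nabla,\Box]=[(d^\nabla)^2,\delta]$ is a bundle map that strictly raises weight. So $\widehat{d^\nabla}$ commutes modulo compact operators with $\widehat\Box$, and hence with $\widehat P$. Since $PL=LP_0$, it follows that

$$
\widehat L^{-1}\,\widehat{d^\nabla}\,\widehat L\equiv\widehat{\mathcal B}\oplus\widehat{\mathcal C},\qquad\mathcal C=(1-P_0)L^{-1}d^\nabla L\big|_{\ker P_0}.
$$

The path $1+\tau(\widehat L-1)$ consists of invertible operators, because $L-1$ is nilpotent. Thus both summands are Fredholm complexes, and

$$
[\widehat{d^\nabla}]=[\widehat{\mathcal B}]+[\widehat{\mathcal C}].\tag{15}
$$

It remains to show that $[\widehat{\mathcal C}]=0$. By (B1), the bundle map $d^\nabla_{(0)}$ has square zero. It therefore commutes with $\Box_{(0)}=d^\nabla_{(0)}\delta_{(0)}+\delta_{(0)}d^\nabla_{(0)}$ and with $P_0$. Let $\beta$ be its restriction to $\ker P_0$. On that bundle $\Box_{(0)}$ is invertible and null-homotopic, so $\beta$ is fibrewise exact. Hence $\beta+\beta^*$ is an invertible bundle map. Its cycle is degenerate, and $[\beta]=0$.

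By (4), the path $\Lambda^{\theta(s-w)}\beta\Lambda^{-\theta(s-w)}$ is norm continuous, so $[\widehat\beta]=0$. Finally, $\widehat{\mathcal C}$ is triangular for the weight decomposition, with diagonal part $\widehat\beta$. Lemma 2(c) gives $[\widehat{\mathcal C}]=0$.

Equations (14) and (15) now give $[\widehat{\mathcal B}]=\mathfrak e\cap[E]$. ∎
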